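\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\title{On the Representation Growth of Split Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cox}{\mathsf h}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
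\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{abstract}
We count, by dimension, the irreducible representations of a compact $p$-adic group that occur
on a symmetric space $G/H$ of maximal rank. If the Coxeter number $\cox$ of $G$ is at most $9$,
the number of dimension at most $T$ has order $T^{2/\cox}$. If $\cox\geq10$ and $H$ is split,
the exponent is strictly larger.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $K$ be a compact open subgroup of a simple $p$-adic group. The number of irreducible
representations of $K$ of dimension at most $T$ grows like a power of $T$, and a basic problem
in representation growth is to find the exponent. There is a natural candidate. The
representations attached to uniformly regular elements of the Lie algebra contribute
$T^{2/\cox}$, where $\cox$ is the Coxeter number. Larsen and Lubotzky \cite{LL08} proved that
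$2/\cox$ is a lower bound for the exponent, that it is the true value for anisotropic groups, and
that it is too small for isotropic groups of large rank. The exponent is rational \cite{Jai06},
it has been computed for $SL_3$ and $SL_4$ \cite{AKOV13, Zor17}, and it is bounded independently
of the group \cite{AA16}.

Kionke and Klopsch \cite{KK19} introduced a relative form of this problem. One fixes a closed
subgroup $L\subset K$ and counts the constituents of $C^\infty(K/L)$ with their multiplicities:
\[
 R(T):=\sum_{\dim\pi\leq T}\dim\pi^L\qquad
 \alpha:=\limsup_{T\to\infty}\frac{\log R(T)}{\log T}
\]
The number $\alpha$ is the abscissa of convergence of their zeta function of $\Ind_L^K1$. They
prove rationality theorems, and compute examples attached to maximal parabolic subgroups of
general linear groups and to certain subgroups of $GL_3$. For symmetric subgroups, multiplicities
in individual representations have been studied recently by Liu and Nie \cite{LN26}. We know of
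no earlier work that decides, for a family of symmetric spaces of unbounded rank, when the regular
representations account for the growth of $R(T)$. In this paper we decide this for the symmetric
spaces of maximal rank, such as $SL_n/SO_n$ and $Sp_{2n}/GL_n$.

We first fix some notation. Let $F$ be a finite extension of $\mathbb Q_p$, for any prime $p$,
with uniformizer $\varpi$ and residue field of order $q$. Let $G$ be a connected, absolutely
almost simple group over $F$, let $\theta\neq1$ be an involution of $G$ over $F$, and let $H$ be
the identity component of $G^\theta$. Write $\fg=\fh\oplus\fq$ for the eigenspace decomposition
of the Lie algebra. We take $K\subset G(F)$ and $L\subset K\cap H(F)$ to be compact open subgroups
of $G(F)$ and $H(F)$. The involution is \emph{split} if $\fq$ contains a Cartan subalgebra of
$\fg$. Over $\bar F$, each simple Lie algebra has one such involution up to conjugacy. If $G$ has
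absolute rank $\ell$ and $N$ positive roots, then for split $\theta$
\[
 \dim\fh=N\qquad\dim\fq=N+\ell\qquad 2/\cox=\ell/N
\]

\subsection{Outline}

In section \ref{s2}, we use the orbit method and the Weyl integration formula for $\fq$ to bound
$R(T)$ by $T^{2/\cox}$ times a sum of integrals
\[
 \int_{H(F)}\eta_{\ft}(g)^{-1-2/\cox}\,dg
\]
where $\eta_{\ft}(g)$ is the height of the conjugate by $g$ of a Cartan subspace $\ft$.

In section \ref{s3}, we study the abelian subspaces to which $\ft$ can degenerate. When
$\cox\leq9$, we compare the weight of such a subspace under a suitable cocharacter with the weight
of its normalizer. In section \ref{s4}, we turn this comparison into the convergence of the
integrals above, by perturbing the valuation that governs their convergence. The same argument
gives a bound on $\alpha$ for every involution.

Section \ref{s5} supplies lower bounds and completes the proof of the following theorem.

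\begin{thm}\label{main}
Suppose that $\theta$ is split.
\begin{enumerate}
\item If $\cox\leq9$, then $R(T)\asymp T^{2/\cox}$ for $T\geq1$. This covers the types
$A_1,\dots,A_8$, $B_2$, $B_3$, $B_4$, $C_3$, $C_4$, $D_4$, $D_5$ and $G_2$.
\item If $\cox\geq10$ and $H$ is $F$-split, then $2/\cox<\alpha\leq1$.
\item If $G=SL_n$ and $H$ is the split group $SO_n$, then
\[
 \alpha\geq\frac{n-1+\frac12\lfloor(n-1)^2/4\rfloor}{n^2-1}>\frac18
\]
\end{enumerate}
\end{thm}

Thus, for split $H$, we have $\alpha=2/\cox$ if and only if $\cox\leq9$. We do not determine the
value of $\alpha$ when $\cox\geq10$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary Reductions}\label{s2}

\subsection{Conventions}

Every $F$-vector space is given a basis, and $\|\cdot\|$ is the maximum norm in this basis. The
constants implicit in $\ll$ and $\asymp$ may depend on $F$, $G$, $\theta$, $K$, $L$ and these
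bases. Under the Killing form $(\cdot,\cdot)$, the space $\fq$ is the orthogonal complement of
$\fh$.

For $X\in\fq$, let $J(X)$ be the largest absolute value of a minor of $\ad X:\fh\to\fq$. We
include the empty minor, so that $J(X)\geq1$. The other block $\ad X:\fq\to\fh$ is the negative
adjoint of this one. The largest minor of $\ad X$ on $\fg$ therefore has size $\asymp J(X)^2$. Set
\[
 V(T):=\vol\{X\in\fq:J(X)\leq T\}
\]

\subsection{The Orbit Method}

The next lemma is a coarse form of the integral formula of \cite{KK19}. It holds for any
involution.

\begin{lemma}\label{orbit}
There is a constant $C$ such that, for $T\geq1$,
\[
 T^{-1}V(T/C)\ll R(T)\ll\int_{J(X)\leq CT}J(X)^{-1}\,dX
\]
In particular, if $a>0$ and $V(T)\ll T^{1+a}$, then $R(T)\ll T^a$.
\end{lemma}

\begin{proof}
Let $\fk$ be a $K$-stable lattice in $\fg$, multiplied by a large power of $p$. Then
$K_1:=\exp\fk$ is a normal subgroup of $K$, of index $m$ say, and $L_1:=L\cap K_1$ equals
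$\exp(\fh\cap\fk)$. The restriction of $\Ind_L^K1$ to $K_1$ is a sum of at most $m$ conjugates of
$\Ind_{L_1}^{K_1}1$. An irreducible representation of $K$ restricts to a sum of at most $m$
irreducible representations of equal dimension. So the counting function $R_1$ of $(K_1,L_1)$
satisfies $R(T)\leq mR_1(T)$ and $R_1(T)\leq mR(mT)$.

By the orbit method \cite{How77, Jai06, BS08}, the irreducible representations $\pi_\Omega$ of
$K_1$ correspond to its orbits $\Omega$ on the Pontryagin dual of $\fk$. The character of
$\pi_\Omega$ at $\exp Y$ is $|\Omega|^{-1/2}\sum_{\omega\in\Omega}\omega(Y)$, and $|\Omega|$ is the
index in $\fk$ of the radical of $\omega([\cdot,\cdot])$. Averaging over $\fh\cap\fk$ gives
\[
 \dim\pi_\Omega^{L_1}=|\Omega|^{-1/2}\,\#\{\omega\in\Omega:\omega|_{\fh\cap\fk}=1\}
\]
The Killing form and an additive character identify the dual of $\fk$ with $\fg/\fk^*$ for a
lattice $\fk^*$. The characters trivial on $\fh\cap\fk$ are then represented by the elements
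$X\in\fq$, and for these
\[
 |\Omega|=[\,\fk^*+[X,\fk]:\fk^*\,]\asymp J(X)^2
\]
The inequalities follow on summing $|\Omega|^{-1/2}$ over such characters. The last statement
follows by a dyadic decomposition.
\end{proof}

\subsection{Heights of Cartan Subspaces}

Suppose now that $\theta$ is split. A \emph{Cartan subspace} is a Cartan subalgebra $\ft$ of $\fg$
that lies in $\fq$. Its normalizer in $H$ is finite, and the map from $H\times\ft^{\rm reg}$ onto
the regular semisimple locus of $\fq$ is a torsor under this normalizer \cite{KR71}. Let $\Pi$ be
the product of the positive roots of $\ft$. The Weyl integration formula for $\fq$ says that, for
measurable $f\geq0$,
\begin{equation}\label{weyl}
 \int_{\fq}f(X)\,dX=\sum_{\ft}c_{\ft}\int_{\ft}|\Pi(X)|\int_{H(F)}f(\Ad(g)X)\,dg\,dX
\end{equation}
Here $\ft$ runs over the finitely many $H(F)$-conjugacy classes of Cartan subspaces, and
$c_{\ft}>0$. See \cite{RR96} and \cite[\S2.3]{Spa09}. The Jacobian computation in the latter uses
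only that $F$ has characteristic zero.

Choose a basis $e_1,\dots,e_\ell$ of $\ft$, and set
\[
 \Phi_{\ft}(g):=\Ad(g)(e_1\wedge\dots\wedge e_\ell)\in{\textstyle\bigwedge^\ell}\fq\qquad
 \eta_{\ft}(g):=\|\Phi_{\ft}(g)\|
\]
For $X\in\ft$, the map $\ad X$ sends $\fh$ to $\ft^\perp\cap\fq$ with determinant a constant
multiple of $\Pi(X)$. The group $H$ acts trivially on $\bigwedge^N\fh$, and taking orthogonal
complements gives an $H$-isomorphism $\bigwedge^N\fq\cong\bigwedge^\ell\fq$. So
\begin{equation}\label{top}
 \text{the largest $N\times N$ minor of }\ad(\Ad(g)X)|_{\fh}\text{ has size }
 \asymp|\Pi(X)|\,\eta_{\ft}(g)
\end{equation}

\begin{prop}\label{criterion}
If $\eta_{\ft}^{-1-2/\cox}$ is integrable on $H(F)$ for every $\ft$, then
$V(T)\ll T^{1+2/\cox}$.
\end{prop}

\begin{proof}
The log canonical threshold of a hyperplane arrangement at a point is the minimum, over the proper
flats through that point, of the codimension divided by the number of hyperplanes containing the
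flat \cite{Mus06}. A flat through a nonzero point of $\ft$ corresponds to a proper Levi subsystem,
all of whose components have Coxeter number less than $\cox$. So the threshold of $\Pi$ at such a
point exceeds $2/\cox$, and $|\Pi|^{-2/\cox}$ is integrable on the unit sphere of $\ft$. Write
$X=\varpi^{-j}Y$ with $\|Y\|=1$, and sum the geometric series in $j$. For all $S>0$, we obtain
\[
 \int_{|\Pi(X)|\leq S}|\Pi(X)|\,dX\ll S^{1+\ell/N}\int_{\|Y\|=1}|\Pi(Y)|^{-\ell/N}\,dY
 \ll S^{1+2/\cox}
\]
By \eqref{top}, the condition $J(\Ad(g)X)\leq T$ implies that $|\Pi(X)|\ll T/\eta_{\ft}(g)$. Now
apply \eqref{weyl}.
\end{proof}

\section{Limits of Cartan Subspaces}\label{s3}

In this section $\theta$ is split, and we work over an algebraically closed field
$\kappa\supset\bar F$.

\subsection{Weights}

A rational cocharacter $\lambda$ of $H$ defines a $\theta$-stable grading $\fg=\bigoplus\fg_j$.
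For a subspace $U\subset\fg$, let $\gr_jU$ be the image of $U\cap\fg_{\geq j}$ in $\fg_j$, and set
\[
 \wt(U):=\sum_jj\dim\gr_jU\qquad\wt^+(U):=\sum_{j>0}j\dim\gr_jU
\]
Then $\wt(U)$ is the lowest weight occurring in the Pl\"ucker vector of $U$. If $U'\subset U$,
then $\wt(U')\leq\wt^+(U')\leq\wt^+(U)$.

\begin{definition}
A subspace $\fc\subset\fq$ is a \emph{limit subspace} if it is the reduction modulo $t$ of
$\ft'\cap\fg[[t]]$ for a Cartan subalgebra $\ft'$ of $\fg((t))$. We write $\fn$ for the normalizer
of $\fc$ in $\fh$.
\end{definition}

A limit subspace is abelian and has dimension $\ell$. The points of the variety of reductions
studied in \cite{LB11} are examples. The rest of this section proves the following.

\begin{prop}\label{weights}
Suppose that $\cox\leq9$, and let $\fc$ be a limit subspace that is not a Cartan subalgebra. Then
there is a rational cocharacter of $H$ for which
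\[
 \wt(\fc)>0\qquad\text{and}\qquad\wt^+(\fn)\leq\tfrac65\wt(\fc)
\]
\end{prop}

\subsection{Reduction to Nilpotent Subspaces}

The semisimple parts of the elements of $\fc$ form a subspace of a Cartan subspace. Its
centralizer $\fl=\mathfrak z\oplus\bigoplus\fl_i$ is a Levi subalgebra containing $\fc$, with
center $\mathfrak z$ and simple factors $\fl_i$. The involution $\theta$ restricts to a split
involution of each $\fl_i$, and each $\fl_i$ has Coxeter number at most $9$.

Choose $x\in\fc$ whose semisimple part has centralizer $\fl$, and lift it to
$X\in\ft'\cap\fg[[t]]$. Since $\ad x$ is invertible on $\fg/\fl$, the map $G\times\fl\to\fg$ is
smooth at $(1,x)$. After conjugating $\ft'$ by an element of $G(\kappa[[t]])$ congruent to $1$, we
may therefore assume that $X\in\fl[[t]]$. Then $\ad X$ is invertible on $(\fg/\fl)((t))$, so
$\ft'$ is a Cartan subalgebra of $\fl((t))$. Consequently
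\[
 \fc=\mathfrak z\oplus\bigoplus\fc_i
\]
where $\fc_i$ is a limit subspace for $\fl_i$ that consists of nilpotent elements. There is at
least one factor, because $\fc$ is not a Cartan subalgebra.

If $z\in\fn$ and $y\in\mathfrak z$, then $[y,[y,z]]=0$, and so $[y,z]=0$. Hence $\fn$ is the sum of
the normalizers of the $\fc_i$ in $\fl_i\cap\fh$. By choosing a cocharacter in one factor, we
reduce to the case in which $\fc$ consists of nilpotent elements. We assume this from now on.

\subsection{The Grading of a Generic Element}

By \cite{KR71}, the group $H$ has finitely many nilpotent orbits on $\fq$, and each nonzero
nilpotent element of $\fq$ belongs to an $\mathfrak{sl}_2$-triple with semisimple element in
$\fh$. Choose $x\in\fc$ whose $H$-orbit contains a neighborhood of $x$ in $\fc$. Grade $\fg$ by
such a triple, normalized so that $x$ has weight $1$. The weights then lie in $\frac12\mathbb Z$.
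Since $\fc$ is abelian and tangent to the orbit of $x$,
\[
 \fc\subset\fg^x\cap[\fg,x]\subset\fg_{\geq1/2}
\]
Set
\[
 w:=\wt(\fh^x)\qquad c:=\dim\gr_{1/2}\fc\qquad b:=\sum_{j>1}(j-1)\dim\gr_j\fc
\]
The space $\gr\fn$ normalizes the abelian space $\gr\fc$. In particular, $\ad x$ maps $\gr_j\fn$
to $\gr_{j+1}\fc$, with kernel in $\fh^x$. Therefore
\begin{equation}\label{basic}
 \wt^+(\fn)\leq\wt(\fh^x\cap\gr\fn)+b\leq w+b\qquad\wt(\fc)=\ell+b-\tfrac c2
\end{equation}
So this grading proves the proposition whenever
\begin{equation}\label{enough}
 5w+3c\leq6\ell
\end{equation}

\subsection{The Classical Types}

Let $W$ be the standard representation, of dimension $n\leq10$. In type $A$, the spaces $\fh$ and
$\fq$ consist of the skew-adjoint and the traceless self-adjoint operators for a symmetric form on
$W$. In types $B$, $C$ and $D$, there is a grading $W=W^+\oplus W^-$ with
$|\dim W^+-\dim W^-|\leq1$, and $\fh$ and $\fq$ are the even and odd parts of $\fg$. Twisting the
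defining form by the grading operator gives a symmetric form for which $\fh$ is again skew-adjoint
and $\fq$ self-adjoint. In all types we write $\langle\cdot,\cdot\rangle$ for this symmetric form.

\subsubsection{Subspaces of Square Zero}\label{zero}

We first settle some cases with a different cocharacter.

Suppose that the type is $A$ or $C$ and that $x^2=0$. Then all elements of $\fc$ have square zero.
Since they commute, $\fc^2=0$. So $U:=\fc W$ is isotropic and $\fc\subset\Sym^2U$. Give $U$ weight
$\frac12$, a dual isotropic subspace weight $-\frac12$, and their orthogonal complement weight $0$.
Then $\wt(\fc)=\ell$. Also $\wt^+(\fh)\leq\ell^2/8$ in type $A$, where $\ell\leq8$, and
$\wt^+(\fh)\leq\ell^2/4$ in type $C$, where $\ell\leq4$.

Suppose that the type is $B$ or $D$ and that $x^2$ vanishes on one of the summands, say $W^+$. Then
$U:=\fc W^+$ is an isotropic subspace of $W^-$. Give $U$ weight $1$ and a dual subspace of $W^-$
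weight $-1$. Then $\wt(\fc)=\ell$ and $\wt^+(\fh)\leq(\dim W^--1)^2/4$, where
$\dim W^-\leq\min(5,\ell+1)$.

In each of these cases $\wt^+(\fn)\leq\wt^+(\fh)\leq\wt(\fc)$. We exclude them below.

\subsubsection{Elements of Weight One Half}

Let $k_1\geq k_2\geq\cdots$ be the sizes of the Jordan blocks of $x$. Let $M_k$ be the space of
lowest weight vectors of the blocks of size $k$, and put $m_k=\dim M_k$. It carries the
nondegenerate symmetric form $\langle v,x^{k-1}v'\rangle$. A self-adjoint operator $Y$ of weight
$\frac12$ that commutes with $x$ maps $M_{k+1}$ to $M_k\oplus xM_{k+2}$. It is determined by its
components $y_k:M_{k+1}\to M_k$, since the other components are their adjoints.

\begin{lemma}\label{half}
Let $Y\in\gr_{1/2}\fc$, and suppose that $y_j=0$ for all $j>k$. Then the image of $y_k$ is
isotropic. Consequently,
\[
 c\leq\sum_km_{k+1}\lfloor m_k/2\rfloor
\]
\end{lemma}

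\begin{proof}
For each scalar $s$, the operator $x+sY$ is a limit of conjugates of elements of $\fc$. So the rank
of $(x+sY)^{k+1}$ is at most that of $x^{k+1}$. The operator $Y$ kills the blocks of size greater
than $k+1$ and preserves the sum $W'$ of the others. Thus $(x+sY)^{k+1}$ vanishes on $W'$, and so
does $x^{k-1}Y^2$. For $v\in M_{k+1}$, this gives $\langle Yv,x^{k-1}Yv\rangle=0$. For the bound on
$c$, filter $\gr_{1/2}\fc$ by the largest $k$ with $y_k\neq0$. On the $k$th graded piece, the
values $y_kv$ form an isotropic subspace of $M_k$ for each basis vector $v$ of $M_{k+1}$.
\end{proof}

\subsubsection{The Weight of the Centralizer}

For $i<j$, the maps from the $i$th block to the $j$th that commute with $x$ have $k_j$ consecutive
weights, with mean $(k_i-1)/2$. Summing over $i<j$ gives
\[
 w_0:=\frac12\sum_{i<j}(k_i-1)k_j=\frac12\binom n2-\frac12\sum_{(i,j)}(i+j-2)
\]
where the last sum runs over the boxes of the Young diagram. This is largest when the diagram fills
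the antidiagonals in order:
\[
\begin{array}{c|ccccccccc}
 n&2&3&4&5&6&7&8&9&10\\\hline
 \max w_0&0&1/2&1&2&7/2&5&7&19/2&25/2
\end{array}
\]
For $n=10$, we have $w_0\leq12$ unless the partition is $(4,3,2,1)$.

In type $A$, we have $w=w_0$, since polynomials in $x$ are self-adjoint. In the other types, we use
the classification of nilpotent orbits by signed diagrams \cite{Oht91}. The blocks can be chosen
with bases that alternate between $W^+$ and $W^-$. Let $\epsilon_i$ be the sign of the lowest
vector of the $i$th block. For the defining form, the blocks of odd size (types $B$, $D$) or even
size (type $C$) are self-dual, and the others come in dual pairs of opposite sign. The algebra
$\fg^x$ contains one copy of the maps above for any two blocks that are not dual to each other, and
these maps are alternately even and odd. A dual pair of size $k$ contributes to $\fh^x$ one vector
of each even weight in $[0,k)$. A self-dual block contributes nothing by itself. Adding these
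weights gives $w=\frac12w_0+e$, where
\begin{align*}
 e&=\frac14\sum_{\substack{i<j\\k_i,k_j\text{ odd}}}\epsilon_i\epsilon_j(k_i-1)
   -\frac18\sum_{k_i\text{ even}}k_i&&\text{in types $B$ and $D$}\\
 e&=-\frac14\sum_{\substack{i<j\\k_i,k_j\text{ even}}}\epsilon_i\epsilon_jk_j
   +\frac18\sum_{k_i\text{ odd}}(k_i-1)&&\text{in type $C$}
\end{align*}

In type $C$, we have $e\leq n/8$, because the matrix $(\min(k_i,k_j))$ is positive semidefinite. In
types $B$ and $D$, we have $e\leq0$. To see this, number only the odd blocks and put
$S_i=\sum_{j\geq i}\epsilon_j$. Then $S_1^2\leq1$ and $2\epsilon_iS_{i+1}=S_i^2-S_{i+1}^2-1$.
Summation by parts bounds the first term of $e$ by $\frac18(k_1-1)(S_1^2-1)\leq0$.

\subsection{Proof of Proposition \ref{weights}}

\subsubsection{Types $B$ and $D$}

Here $w\leq w_0/2$, and $(4,3,2,1)$ is not an orthogonal partition. So for $n=5,7,8,9,10$, we have
$w\leq1,\frac52,\frac72,\frac{19}4,6$ respectively. This proves \eqref{enough} when $c=0$.

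If $c>0$, then by Lemma \ref{half} the partition contains parts $k+1,k,k$ for some $k$. Since
$x^2\neq0$, it is $(3,2^2,1^r)$ or $(3^2,2^2)$. The first was treated in \ref{zero}. For the
second, $\ell=5$ and $w=5$. Both $M_3$ and $M_2$ contain a vector of each sign, so
$\fq^x_{1/2}$ is the two-dimensional space of odd maps $M_3\to M_2$. It contains an isomorphism,
which cannot lie in $\gr\fc$ by Lemma \ref{half}. So $c\leq1$, and \eqref{enough} holds.

\subsubsection{Type $C$}

For $n=4,6,8$, we have $w\leq1,\frac52,\frac92$ respectively. This proves \eqref{enough} when
$c=0$. If $c>0$, then the partition is $(4,2,1^2)$. Here $w\leq4$ and $c=1$, so \eqref{enough}
holds again.

\subsubsection{Type $A$}

The table proves \eqref{enough} when $c=0$. If $c>0$ and $n\leq8$, then Lemma \ref{half} shows that
$n\geq7$ and $c=1$, and the table again suffices. If $c>0$ and $n=9$, the possibilities are these:
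\[
\begin{array}{c|ccccc}
 &(5,2,1^2)&(4,2,1^3)&(3,2^3)&(3,2,1^4)&(3,2^2,1^2)\\\hline
 w&9&9&9&8&9\\
 \text{bound on }c&1&1&1&2&3
\end{array}
\]
So \eqref{enough} holds unless the partition is $(3,2^2,1^2)$ and $c\geq2$. In this case, we will
show that $c=2$ and that some element of $\fh^x$ of positive weight fails to normalize $\gr\fc$.

Identify self-adjoint operators with $\Sym^2W$ and skew-adjoint operators with $\bigwedge^2W$. Let
$m$ span $M_3$, and write $\hat v=xv$ for $v\in M_2$. The space $\kappa\oplus\fc$ is the reduction
of an associative algebra, so $x^2\in\fc$ and $b\geq1$. Let $P\subset\gr_{1/2}\fc$ be the subspace
on which $y_2=0$. The plane $M_1$ has just two isotropic lines, spanned by $\mu$ and $\mu'$ with
$\langle\mu,\mu'\rangle=1$. By Lemma \ref{half}, we may assume that
$P\subset\hat M_2\cdot\mu$, and $P$ has codimension at most one in $\gr_{1/2}\fc$. In particular,
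$P$ contains some $Y=\hat v\cdot\mu\neq0$.

Suppose first that there is $Y'\in\gr_{1/2}\fc$ with $u:=Y'm\neq0$. Since
$[Y,Y']m=\langle\hat v,u\rangle\mu$ must vanish for every such $Y$, we have $\dim P=1$ and $c=2$.
Choose $v'\in M_2$ with $\langle\hat v',u\rangle\neq0$, and put $z=\hat v'\wedge\mu'\in\fh^x$. Then
$[z,Y']m$ is a nonzero multiple of $\mu'$. Since $Y\mu'\neq0$ and $Ym=0$, the operator $[z,Y']$
does not commute with $Y$. So $z$ does not normalize $\gr\fc$.

Otherwise $\gr_{1/2}\fc=\hat M_2\cdot\mu$, and again $c=2$. If $\hat M_2\wedge\mu'$ and
$x^2m\wedge\mu'$ normalized $\gr\fc$, then $\gr\fc$ would contain
\[
 \hat M_2\cdot\mu\ \oplus\ \Sym^2\hat M_2\ \oplus\ \hat M_2\cdot x^2m\ \oplus\ \kappa x\ \oplus\
 \kappa x^2
\]
This space has dimension $9$, whereas $\ell=8$.

In either case $\wt(\fh^x\cap\gr\fn)\leq\frac{17}2$. By \eqref{basic},
\[
 \frac{\wt^+(\fn)}{\wt(\fc)}\leq\frac{17/2+b}{7+b}\leq\frac{19}{16}<\frac65
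\]

\subsubsection{Type $G_2$}

Here $\fh=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ has roots $\pm2\beta$ and $\pm2\gamma$, and $\fq$
has weights $\pm3\beta\pm\gamma$ and $\pm\beta\pm\gamma$. We have seen that $\fc$ has positive
weights for some cocharacter, which we may perturb and conjugate to be generic and dominant. So
$\fc$ lies in the span of one of the following sets of weights:
\[
 \{\gamma\pm3\beta,\ \gamma\pm\beta\}\qquad\{3\beta\pm\gamma,\ \beta\pm\gamma\}\qquad
 \{3\beta+\gamma,\ \beta+\gamma,\ \gamma-\beta,\ 3\beta-\gamma\}
\]
In the first two cases, take the cocharacter with $(\beta,\gamma)=(0,1)$ or $(1,0)$ respectively.
Then $\wt^+(\fh)=2\leq\wt(\fc)$. In the third set, $\gamma-\beta$ and $3\beta-\gamma$ are the simple
roots of a positive system. If $\fc$ lies in neither of the first two spans, then $x$ has nonzero
components along both of them, and so is regular. Then $\fg^x=\fc$, so $w=c=0$ and \eqref{enough}
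holds. \qed

\section{Analysis}\label{s4}

\subsection{Extremal Valuations}

The convergence of a $p$-adic integral is controlled by finitely many divisors on a resolution of
singularities \cite{Igu00}. We express this in terms of derivations, which can be followed through
a change of variables. This description of log discrepancies underlies the K\"ahler seminorm of
\cite{Tem16}.

By a \emph{valued field} we will mean a field $E\supset\bar F$ with a non-archimedean absolute
value that is trivial on $\bar F$. Write $\cO_E$ for its valuation ring. An $\bar F$-linear
derivation $D$ of $E$ is \emph{contracting} if $|Df|\leq|f|$ for all $f$. These derivations form an
$\cO_E$-module.

Let $A$ be either $H$ or the vector group $\fq$, and put $d=\dim A$. For $a\in A(E)$, set
$\delta_D(a):=(Da)a^{-1}\in\operatorname{Lie}(A)\otimes E$. Let $\Phi$ be a finite $F$-morphism
from $A$ to a vector space, with no zeros. We assume that $\|\Phi(\gamma a)\|=\|\Phi(a)\|$ for
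every valued field $E$ and all $\gamma\in A(\cO_E)$.

\begin{lemma}\label{extremal}
There is a real number $\sigma$ with the following properties.
\begin{enumerate}
\item The function $\|\Phi\|^{-u}$ is integrable on $A(F)$ for every $u>\sigma$.
\item For every valued field $E$, every $a\in A(E)$, and all contracting derivations
$D_1,\dots,D_j$,
\[
 \|\delta_{D_1}(a)\wedge\dots\wedge\delta_{D_j}(a)\|\leq\|\Phi(a)\|^\sigma
\]
\item Equality holds for some $E=\kappa((t))$ with $\kappa$ algebraically closed, some $a$ with
$\|\Phi(a)\|>1$, and some $D_1,\dots,D_j$ with $j\geq0$. We may arrange that
$\delta_{D_i}(a)=t^{-e_i}z_i$, where $e_i>0$ and the $z_i$ are integral and linearly independent
modulo $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By resolution of singularities, $A$ has a smooth projective compactification over $F$, with a simple
normal crossings boundary, on which the map to projective space defined by $\Phi$ is a morphism.
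Along a geometric component $Y_i$ of the boundary, let $n_i$ be the order of the pole of $\Phi$,
and let $a_i+1$ be the order of the pole of the invariant volume form. Since $\Phi$ is finite,
$n_i>0$. Set $\sigma:=\max a_i/n_i$. In local coordinates at an $F$-point, the integrand in (1) is
$\asymp\prod|y_i|^{un_i-a_i-1}$, which proves (1).

For (2), suppose first that $j=d$. The point $a$ extends to an $\cO_E$-point of the
compactification. In \'etale coordinates near its center, the volume form is a unit times
$\prod y_i^{-a_i}$ times a wedge of forms $dy_i/y_i$ and $dy_k$. These forms take integral values on
contracting derivations. So the left side of (2) is at most
\[
 \prod|y_i|^{-a_i}\leq\prod|y_i|^{-\sigma n_i}=\|\Phi(a)\|^\sigma
\]
For general $j$, give the fraction field of $E\otimes_{\bar F}\bar F(A)$ the Gauss norm, and let
$\gamma$ be the generic point of $A$, which is integral for this norm. Extend each $D_i$ so that it
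kills $\bar F(A)$. Then $\delta_{D_i}(\gamma a)=\Ad(\gamma)\delta_{D_i}(a)$. The right invariant
vector fields on $A$ give further contracting derivations $D$, for which $\delta_D(\gamma a)$ runs
through the basis of $\operatorname{Lie}(A)$. We can adjoin $d-j$ of these without changing the norm
of the wedge product, and apply the case $j=d$ to $\gamma a$.

For (3), choose a component with $a_i=\sigma n_i$, and \'etale coordinates $t,y_2,\dots,y_d$ in
which it is given by $t=0$. Taylor expansion in $t$ embeds $\bar F(A)$ in $\kappa((t))$, where
$\kappa$ is the algebraic closure of the function field of $Y_i$. Let $a$ be the generic point of
$A$. The contracting derivations $t\,\partial/\partial t$ and $\partial/\partial y_k$ give equality
in (2). By (2), the module of all $\delta_D(a)$ is a lattice. It has a basis $t^{-e_i}z_i$, where
the $z_i$ form a basis of the integral lattice. Discarding the vectors with $e_i\leq0$ does not
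decrease the norm of the wedge product, so equality persists.
\end{proof}

We call the data in (3) \emph{extremal}, and write $Z$ for the span of the reductions of the $z_i$.

To perturb extremal data, we pass to the field $E(s)$, with the Gauss norm for which $|s|$ is
slightly less than $1$. The $D_i$ extend to contracting derivations with $D_is=0$. Since the value
group of $E$ is discrete, a vector over $E$ whose leading coefficient in $t$ has lowest weight $j$
under a cocharacter $\lambda$ satisfies
\begin{equation}\label{lead}
 \|\lambda(s)v\|=|s|^j\|v\|
\end{equation}
once $|s|$ is close enough to $1$.

\subsection{Convergence of the Height Integrals}

\begin{prop}\label{height}
If $\theta$ is split and $\cox\leq9$, then $\eta_{\ft}^{-u}$ is integrable on $H(F)$ for every
Cartan subspace $\ft$ and every $u>6/5$.
\end{prop}

\begin{proof}
Take $A=H$ and $\Phi=\Phi_{\ft}$. For $g\in H(\kappa((t)))$, let $\fc$ be the limit subspace
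obtained from $\ft':=\Ad(g)\ft((t))$. The Killing form induces a quadratic form on
$\bigwedge^\ell\fq$, and its value at $\Phi(g)$ is a nonzero constant. So $\|\Phi(g)\|\geq1$, with
equality if and only if the Killing form is nondegenerate on $\fc$.

We check that $\Phi$ is finite. Suppose that $\Phi(g)$ is integral. A nilpotent element of $\fc$ is
orthogonal to $\fc$, and is therefore zero. So the semisimple parts of the elements of $\fc$ form a
Cartan subalgebra. It centralizes $\fc$, and hence equals $\fc$. A regular element of $\fc$ then
lifts to an integral point $\Ad(g)X_0$ of the regular semisimple locus of $\fq$. Since
$H\times\ft^{\rm reg}$ is finite over this locus, $g$ is integral. So the affine morphism $\Phi$ is
proper, and hence finite.

Now take extremal data with $a=g$. Since $\|\Phi(g)\|>1$, the subspace $\fc$ is not a Cartan
subalgebra. If $X=\Ad(g)X_0$ is an integral element of $\ft'$, then so is the left side of
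\[
 D_iX-\Ad(g)D_iX_0=[t^{-e_i}z_i,X]
\]
modulo $\ft'$; that is, the right side lies in $\fq[[t]]+\ft'$. Multiplying by $t^{e_i}$ and
reducing modulo $t$, we find that $Z$ normalizes $\fc$. In other words, $Z\subset\fn$.

Let $\lambda$ be an integral multiple of the cocharacter of Proposition \ref{weights}. Replacing $g$
by $\gamma g$ with $\gamma\in H(\kappa)$ conjugates $\fc$ and $Z$ by $\gamma$, and preserves
extremality because $\delta_D(\gamma)$ is integral. So we may assume that $\lambda$ is defined over
$\bar F$. Then
\[
 \delta_{D_i}(\lambda(s)g)=\Ad(\lambda(s))\,\delta_{D_i}(g)
\]
By \eqref{lead}, replacing $g$ with $\lambda(s)g$ multiplies the two sides of the inequality in
Lemma \ref{extremal}(2) by $|s|^{\wt(Z)}$ and $|s|^{\sigma\wt(\fc)}$ respectively. The two sides
were equal, and the inequality must still hold. Therefore
\[
 \sigma\wt(\fc)\leq\wt(Z)\leq\wt^+(\fn)\leq\tfrac65\wt(\fc)
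\]
So $\sigma\leq6/5$, and Lemma \ref{extremal}(1) completes the proof.
\end{proof}

\subsection{A Bound for All Involutions}

The algebra $\fs$ in the next proof is a Lie shadow in the sense of \cite{AKOV16}.

\begin{prop}\label{uniform}
For every involution $\theta$, we have $\alpha\leq1$.
\end{prop}

\begin{proof}
Take $A=\fq$, and let $\Phi(X)$ be the vector of all minors of $\ad X:\fh\to\fq$. This is a closed
immersion, its norm is $J$, and its norm over a valued field is unchanged when an integral element
is added to $X$. By Lemmas \ref{orbit} and \ref{extremal}, it suffices to show that $\sigma\leq2$.

Take extremal data with $a=X$. Let $r>0$ be the number of elementary divisors of $\ad X|_{\fh}$ of
absolute value greater than $1$. Let $\fs=\fs_{\fh}\oplus\fs_{\fq}$ be the image modulo $t$ of
\[
 M:=\{B\in\fg[[t]]:[X,B]\in\fg[[t]]\}
\]
Then $\fs_{\fq}$ has codimension $r$ in $\fq$. For $B,B'\in M$ and a contracting derivation $D$,
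\[
 (DX,[B,B'])=D(X,[B,B'])-(X,[DB,B'])-(X,[B,DB'])
\]
is integral. So $Z$ is orthogonal to $[\fs_{\fh},\fs_{\fq}]$. Replacing $X$ by $sX$ multiplies the
two sides of Lemma \ref{extremal}(2) by $|s|^{\dim Z}$ and $|s|^{\sigma r}$. Hence
\[
 \sigma r\leq\dim Z\leq r+\dim\bigl(\fs_{\fq}/[\fs_{\fh},\fs_{\fq}]\bigr)
\]
It remains to bound the last term by $r$.

The algebra $\fs$ is algebraic: it is the Lie algebra of the image in $G(\kappa)$ of the stabilizer
of $X+\fg[[t]]$ in $G(\kappa[[t]])$. Choose a $\theta$-stable Levi decomposition
$\fs=\mathfrak r\oplus\fu$. Then $\fu$ is orthogonal to $\fs$. Let $\fa$ be the intersection of the
center of $\mathfrak r$ with $\fq$, and let $\fu_0$ be the centralizer of $\fa$ in $\fu\cap\fq$. The
quotient $\fs_{\fq}/[\fs_{\fh},\fs_{\fq}]$ is spanned by $\fa$ and $\fu_0$.

On the other hand, the space $\fs^\perp\cap\fq$ has dimension $r$ and contains $\fu_0$. For each
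pair $\pm\beta$ of nonzero weights of $\fa$ on $\fg$, the space
$\fq\cap(\fg_\beta+\fg_{-\beta})$ is nonzero and nondegenerate. Its intersection with $\fs$ lies in
$\fu$ and is therefore isotropic, so it contains a nonzero vector of $\fs^\perp$. There are at least
$\dim\fa$ such pairs. Thus $\dim\fa+\dim\fu_0\leq r$, as required.
\end{proof}

\section{The Growth of the Multiplicities}\label{s5}

We need one more ingredient. For a cocharacter $\lambda$ of $H$, set $\rho(\lambda):=\wt^+(\fh)$,
and let $\tau(\lambda)$ be the sum of the $\ell$ largest weights of $\lambda$ on $\fq$, counted with
multiplicity.

\begin{lemma}\label{lower}
Suppose that $\theta$ is split, and let $\lambda$ be a cocharacter of $H$ defined over $F$.
\begin{enumerate}
\item We have $R(T)\gg T^{2/\cox}$.
\item If $\rho(\lambda)>(1+2/\cox)\,\tau(\lambda)$, then $\alpha>2/\cox$.
\item If the weights of $\lambda$ on $\fg$ lie in $[-2,2]$, then
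$\alpha\geq(\ell+\frac12\rho(\lambda))/\dim\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Cartan subspace $\ft$ and a nonempty compact open set $\omega\subset\ft^{\rm reg}$. For
integers $r,d\geq0$, set
\[
 \Omega_{r,d}:=\varpi^{-r}\Ad\bigl(L\,\lambda(\varpi)^d\,L\bigr)\,\omega
\]
The double coset has volume $\asymp q^{d\rho(\lambda)}$. So by \eqref{weyl},
\[
 \vol\Omega_{r,d}\gg q^{(N+\ell)r+d\rho(\lambda)}
\]
Let $m$ be the largest weight of $\lambda$ on $\fg$. On $\Omega_{r,d}$, the $j\times j$ minors of
$\ad X|_{\fh}$ are $\ll q^{j(r+md)}$. By \eqref{top}, the $N\times N$ minors are
$\ll q^{Nr+d\tau(\lambda)}$. So if $r\geq Nmd$, then
\[
 J(X)\ll q^{Nr+d\tau(\lambda)}\qquad(X\in\Omega_{r,d})
\]
By Lemma \ref{orbit}, the choice $d=0$ proves (1), and the choice $r=Nmd$ proves (2).

For (3), take $r=4d$. If $X=\varpi^{-4d}\Ad(g)X_0$, then
\[
 \ad X=\bigl(\varpi^{-2d}\Ad g\bigr)\circ\ad X_0\circ\bigl(\varpi^{-2d}\Ad g^{-1}\bigr)
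\]
The elementary divisors of each outer factor have absolute value $\gg1$, and their product is
$\asymp q^{2d\dim\fg}$. Hence $J(X)\ll q^{2d\dim\fg}$, and
\[
 1+\alpha\geq\frac{4(N+\ell)+\rho(\lambda)}{2\dim\fg}
\]
Since $\dim\fg=2N+\ell$, this is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\cox\leq9$, then $1+2/\cox\geq11/9>6/5$. Propositions \ref{height} and \ref{criterion} and
Lemma \ref{orbit} then give $R(T)\ll T^{2/\cox}$. Lemma \ref{lower}(1) gives the reverse
inequality. This proves (1).

For (2), the upper bound is Proposition \ref{uniform}. Since $H$ is split, the lower bound follows
from Lemma \ref{lower}(2) and the table below. Cocharacters are written in the standard coordinates
on the classical factors of $\fh$. The last column is an upper bound for $\tau(\lambda)$.

\medskip
\begin{center}\footnotesize
\begin{tabular}{llllll}
\toprule
Type&$\cox$&$\fh$&$\lambda$&$\rho(\lambda)$&$\tau(\lambda)$\\
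\midrule
$A_9$&$10$&$\mathfrak{so}_{10}$&$(2,2,1,0,0)$&$32$&$26$\\
$B_5$&$10$&$\mathfrak{so}_6\oplus\mathfrak{so}_5$&$(2,1,0;2,1)$&$17$&$14$\\
$C_5$&$10$&$\mathfrak{gl}_5$&$(2,1,0,-1,-2)$&$20$&$16$\\
$D_6$&$10$&$\mathfrak{so}_6\oplus\mathfrak{so}_6$&$(2,1,0;2,1,0)$&$20$&$16$\\
$A_\ell$, $\ell\geq10$&$\ell+1$&$\mathfrak{so}_{\ell+1}$&$(1,\dots,1)$&
 $\lfloor\ell^2/4\rfloor$&$2\ell$\\
$B_\ell$, $\ell\geq6$&$2\ell$&$\mathfrak{so}_{\ell+1}\oplus\mathfrak{so}_\ell$&$(1,\dots,1;0)$&
 $\lfloor\ell^2/4\rfloor$&$\ell$\\
$C_\ell$, $\ell\geq6$&$2\ell$&$\mathfrak{gl}_\ell$&
 $(1^{\lceil\ell/2\rceil},(-1)^{\lfloor\ell/2\rfloor})$&$2\lfloor\ell^2/4\rfloor$&$2\ell$\\
$D_\ell$, $\ell\geq7$&$2\ell-2$&$\mathfrak{so}_\ell\oplus\mathfrak{so}_\ell$&$(1,\dots,1;0)$&
 $\lfloor(\ell-1)^2/4\rfloor$&$\ell$\\
$F_4$&$12$&$\mathfrak{sp}_6\oplus\mathfrak{sp}_2$&$(1,1,1;1)$&$14$&$10$\\
$E_6$&$12$&$\mathfrak{sp}_8$&$(1^4)$&$20$&$14$\\
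$E_7$&$18$&$\mathfrak{sl}_8$&$(1^4,(-1)^4)$&$32$&$16$\\
$E_8$&$30$&$\mathfrak{so}_{16}$&$(1^8)$&$56$&$32$\\
\bottomrule
\end{tabular}
\end{center}
\medskip

To compute $\tau(\lambda)$, recall the representation $\fq$. In type $A$ it is the traceless
symmetric square. In types $B$ and $D$ it is the tensor product of the standard representations. In
type $C$ it is the symmetric square plus its dual. For $F_4$, $E_6$, $E_7$ and $E_8$, it is
respectively $\bigwedge^3_0\otimes F^2$, $\bigwedge^4_0$, $\bigwedge^4$ and a half-spin
representation, where the subscript $0$ denotes the primitive part. In every row,
$\rho(\lambda)>(1+2/\cox)\tau(\lambda)$. This proves (2).

Finally, (3) is Lemma \ref{lower}(3) for the cocharacter $(1,\dots,1)$ of $SO_n$, for which
$\rho(\lambda)=\lfloor(n-1)^2/4\rfloor$.
\end{proof}

\begin{thebibliography}{AKOV16}

\bibitem[AA16]{AA16} A. Aizenbud and N. Avni, \emph{Representation growth and rational
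singularities of the moduli space of local systems}, Invent. Math. \textbf{204} (2016).

\bibitem[AKOV13]{AKOV13} N. Avni, B. Klopsch, U. Onn and C. Voll, \emph{Representation zeta
functions of compact $p$-adic analytic groups and arithmetic groups}, Duke Math. J. \textbf{162}
(2013).

\bibitem[AKOV16]{AKOV16} N. Avni, B. Klopsch, U. Onn and C. Voll, \emph{Similarity classes of
integral $\mathfrak p$-adic matrices and representation zeta functions of groups of type $A_2$},
Proc. Lond. Math. Soc. \textbf{112} (2016).

\bibitem[BS08]{BS08} M. Boyarchenko and M. Sabitova, \emph{The orbit method for profinite groups
and a $p$-adic analogue of Brown's theorem}, Israel J. Math. \textbf{165} (2008).

\bibitem[How77]{How77} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J.
Math. \textbf{73} (1977).

\bibitem[Igu00]{Igu00} J. Igusa, \emph{An introduction to the theory of local zeta functions},
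AMS/IP Studies in Advanced Mathematics \textbf{14}, 2000.

\bibitem[Jai06]{Jai06} A. Jaikin-Zapirain, \emph{Zeta function of representations of compact
$p$-adic analytic groups}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem[KK19]{KK19} S. Kionke and B. Klopsch, \emph{Zeta functions associated to admissible
representations of compact $p$-adic Lie groups}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[KR71]{KR71} B. Kostant and S. Rallis, \emph{Orbits and representations associated with
symmetric spaces}, Amer. J. Math. \textbf{93} (1971).

\bibitem[LL08]{LL08} M. Larsen and A. Lubotzky, \emph{Representation growth of linear groups},
J. Eur. Math. Soc. \textbf{10} (2008).

\bibitem[LB11]{LB11} M. Le Barbier Gr\"unewald, \emph{The variety of reductions for a reductive
symmetric pair}, Transform. Groups \textbf{16} (2011).

\bibitem[LN26]{LN26} B. Liu and S. Nie, \emph{Symmetric spaces over a finite ring},
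arXiv:2608.17765.

\bibitem[Mus06]{Mus06} M. Musta\c t\u a, \emph{Multiplier ideals of hyperplane arrangements},
Trans. Amer. Math. Soc. \textbf{358} (2006).

\bibitem[Oht91]{Oht91} T. Ohta, \emph{The closures of nilpotent orbits in the classical symmetric
pairs and their singularities}, Tohoku Math. J. \textbf{43} (1991).

\bibitem[RR96]{RR96} C. Rader and S. Rallis, \emph{Spherical characters on $p$-adic symmetric
spaces}, Amer. J. Math. \textbf{118} (1996).

\bibitem[Spa09]{Spa09} J. Sparling, \emph{On the $\theta$-split side of the local relative trace
formula}, arXiv preprint, 2009.

\bibitem[Tem16]{Tem16} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich
analytic spaces}, in Nonarchimedean and tropical geometry, Springer, 2016.

\bibitem[Zor17]{Zor17} M. Zordan, \emph{Poincar\'e series of Lie lattices and representation zeta
functions of arithmetic groups}, arXiv preprint, 2017.

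\end{thebibliography}

\end{document}
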